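# A short proof of the multipole radiation formulas for the Vlasov–Maxwell and Vlasov–Nordström systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Kunze, Rein and Rendall computed the leading-order energy flux radiated by a collisionless gas coupled to electromagnetism or to scalar gravitation. We give a short proof of both of their theorems. It uses fewer hypotheses, and it includes a proof of the Newtonian limit, which the original argument takes as an input.

## 1. Introduction

The main results of Bauer, Kunze, Rein and Rendall [1] are a dipole formula for the retarded Vlasov–Maxwell system (Theorem 1.4) and a monopole formula for the retarded Vlasov–Nordström system (Theorem 1.9). Both assume a priori bounds that are uniform in the speed of light $c$.

I know of no proof other than the one in [1]. Related later work includes Bauer's higher-order post-Newtonian approximation [2] and the conditional quadrupole formula of Amorim, Andréasson and Kunze for the Einstein–Vlasov system [3].

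The proof in [1] constructs radiation fields and substitutes the Vlasov equation into them. In the scalar case it uses the Glassey–Strauss decomposition of $\partial_t$ and expands the resulting momentum kernels. It also relies on two Newtonian limit theorems that are not proved there (Propositions 1.3 and 1.8).

**What is new.** We replace this argument by three observations.

1. One formula for the gradient of a retarded potential controls both the far field and the near field. With Gronwall's inequality, the near-field estimate gives the Newtonian limit $f-f_0=O(c^{-2})$ for both systems at once.
2. Interpolation then gives $\partial_t(f-f_0)=O(c^{-1})$. The dipole formula follows with no further use of the relativistic Vlasov equation.
3. In the scalar case, one exact balance law replaces the Glassey–Strauss decomposition and the kernel expansions.

The bounds on $\nabla_xf$ and on the scalar field assumed in [1] are not needed, and the scalar error term improves. No result of [1] is used. The only background on kinetic equations is the classical existence theory for the Vlasov–Poisson system, which is needed to state the theorems.

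The individual tools are old. Expanding retarded potentials and simplifying multipoles by conservation laws are textbook methods [4]. The near-field cancellation is explained in [5, Ch. 21]. Comparison along characteristics is used for the Newtonian limit by Schaeffer [6], and the interpolation inequality is Landau's [7].

## 2. Statement

Put
$$\varepsilon=1/c,\qquad \gamma=(1+\varepsilon^2|p|^2)^{-1/2},\qquad \hat p=\gamma p,\qquad S=\partial_t+\hat p\cdot\nabla_x .$$
Denote the retarded and Newtonian potentials of a function $h$ on $\mathbb R\times\mathbb R^3$ by
$$\langle h\rangle(t,x)=\int\frac{h(t-\varepsilon|x-y|,y)}{|x-y|}\,dy,\qquad Nh(t,x)=\int\frac{h(t,y)}{|x-y|}\,dy .$$

The retarded Vlasov–Maxwell system is
$$\begin{gathered}Sf^\pm\pm(E+\varepsilon\hat p\times B)\cdot\nabla_pf^\pm=0,\qquad (\rho,j)=\int(1,\hat p)(f^+-f^-)\,dp,\\ E=-\langle\nabla\rho+\varepsilon^2\partial_tj\rangle,\qquad B=\varepsilon\langle\nabla\times j\rangle.\end{gathered}\tag{VM}$$
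The retarded Vlasov–Nordström system, with its field written as $\phi=\varepsilon^2U$, is
$$Sf-\big(\varepsilon^2(SU)p+\gamma\nabla U\big)\cdot\nabla_pf=4\varepsilon^2(SU)f,\qquad U=-\langle\mu\rangle,\qquad \mu=\int\gamma f\,dp.\tag{VN}$$
In statements about both systems, $f$ also stands for each of $f^\pm$.

**Hypotheses.** The data $f(0)=f^\circ\ge0$ are smooth and independent of $c$. They vanish if $|x|\ge R_0$ or $|p|\ge P_0$, and $\|f^\circ\|_{W^{3,\infty}}\le S_0$. For every $c\ge1$ there is a global $C^2$ solution such that, with constants independent of $c$:

* **(H1)** $f=0$ for $|p|\ge P_1$.
* **(H2)** $|\partial_tf|,\ |\partial_t^2f|\le M_1(T,R,P)$ for $|t|\le T$, $|x|\le R$, $|p|\le P$, for all $T,R,P$.

These hypotheses are part of Assumptions 1.1 and 1.6 of [1]. We call $R_0,P_0,S_0,P_1,M_1$ the *basic constants*. Following characteristics, (H1) gives
$$f=0\quad\text{for }|x|\ge R_0+P_1|t|.\tag{1}$$

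**The limit systems.** Let $f_0$ solve the Vlasov–Poisson system
$$\partial_tf_0+p\cdot\nabla_xf_0+F_0\cdot\nabla_pf_0=0,\qquad f_0(0)=f^\circ,$$
where

* for (VM), $F_0=\mp\nabla N\rho_0$ and $\rho_0=\int(f_0^+-f_0^-)\,dp$;
* for (VN), $F_0=-\nabla\phi_2$, $\phi_2=-N\rho_0$ and $\rho_0=\int f_0\,dp$.

We use the following classical fact [8–11]. *There is a unique global smooth solution. For $|t|\le T$, its support and its derivatives of order at most two are bounded in terms of $T$ and the basic constants.*

In the plasma case define $\mathcal D(t)=\int y\,\rho_0(t,y)\,dy$. In the gravitational case define
$$\mathcal E_{\rm kin}=\frac12\iint|p|^2f_0\,dp\,dy,\qquad \mathcal E_{\rm pot}=-\frac1{8\pi}\int|\nabla\phi_2|^2dy=\frac12\int\rho_0\phi_2\,dy,$$
$$\mathcal R(\omega,t)=4\mathcal E_{\rm kin}-\iint(\omega\cdot p)^2f_0\,dp\,dy-\frac1{4\pi}\int(\omega\cdot\nabla\phi_2)^2dy .$$

From now on $c\ge\max\{1,2P_1\}$. Write $r=|x|$, $\omega=x/r$ and $u=t-\varepsilon r$. The *far zone* is the region
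$$|u|\le1,\qquad r\ge4(R_0+P_1).$$
The symbol $O(\cdot)$ denotes a bound in the far zone whose constant depends only on the basic constants.

Let $\mathcal E_r(t)$ be the integral over $|x|\le r$ of the energy density. For the two systems this density is, respectively,
$$c^2\!\int\frac{f^++f^-}{\gamma}\,dp+\frac{|E|^2+|B|^2}{8\pi},\qquad c^2\!\int\frac f\gamma\,dp+\frac{c^2}{8\pi}\big((\partial_t\phi)^2+c^2|\nabla\phi|^2\big).$$

**Theorem A.** *For (VM), in the far zone,*
$$\omega\cdot(B\times E)=-c^{-4}r^{-2}|\omega\times\ddot{\mathcal D}(u)|^2+O(c^{-5}r^{-2}+c^{-2}r^{-3}+c^{-1}r^{-4}),\tag{A1}$$
$$\frac{d\mathcal E_r}{dt}=-\frac{2}{3c^3}|\ddot{\mathcal D}(u)|^2+O(c^{-4}+c^{-1}r^{-1}+r^{-2}).\tag{A2}$$

**Theorem B.** *For (VN), in the far zone,*
$$\omega\cdot(\partial_t\phi\,\nabla\phi)=-c^{-9}r^{-2}\big(\partial_t\mathcal R(\omega,u)\big)^2+O(c^{-10}r^{-2}+c^{-6}r^{-3}+c^{-4}r^{-4}),\tag{B1}$$
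$$\frac{d\mathcal E_r}{dt}=-\frac1{4\pi c^5}\int_{|\omega|=1}\big(\partial_t\mathcal R(\omega,u)\big)^2d\sigma(\omega)+O(c^{-6}+c^{-2}r^{-1}+r^{-2}).\tag{B2}$$
*For spherically symmetric data, $\partial_t\mathcal R=\frac83\dot{\mathcal E}_{\rm kin}$.*

The far zone contains the regions $\mathcal M_{\rm RVM}$ and $\mathcal M_{\rm VN}$ of [1], so Theorem A contains Theorem 1.4 of [1]. Theorem B implies Theorem 1.9 and Corollary 1.11 of [1], where the errors are $O(c^{-10}r^{-2}+c^{-4}r^{-3})$ and $O(c^{-6}+r^{-1})$.

## 3. Retarded potentials

We write $O_{\rm loc}(\cdot)$ for a bound that holds on every bounded set of $(t,x,p)$, with a constant depending only on that set and the basic constants.

A *source of class $m$* is a function $h(t,y)$ that vanishes for $|y|\ge R_0+P_1|t|$ and for which $h,\dots,\partial_t^mh$ are continuous and $O_{\rm loc}(1)$. Vector sources are treated componentwise. By (H1), (H2) and (1), the functions $\rho$, $j$ and $\mu$ are sources of class 2.

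**Lemma 1.** *For a source $h$ of the indicated class,*
$$\langle h\rangle=Nh+O_{\rm loc}(\varepsilon)\qquad(\text{class }1),\tag{2}$$
$$\nabla\langle h\rangle=\nabla Nh+O_{\rm loc}(\varepsilon^2)\qquad(\text{class }2).\tag{3}$$
*In the far zone,*
$$\langle h\rangle=O(r^{-1})\qquad(\text{class }0),\tag{4}$$
$$\nabla\langle h\rangle=-\varepsilon\omega\langle\partial_th\rangle+O(r^{-2})\qquad(\text{class }1),\tag{5}$$
$$r\langle h\rangle=\int h(u,y)\,dy+O(\varepsilon+r^{-1})\qquad(\text{class }1),\tag{6}$$
$$r\langle h\rangle=\int\big(h+\varepsilon(\omega\cdot y)\partial_th\big)(u,y)\,dy+O(\varepsilon^2+r^{-1})\qquad(\text{class }2).\tag{7}$$

*Proof.* Let $z=x-y$ and $\tau=t-\varepsilon|z|$, so that $|\tau-u|\le\varepsilon|y|$. Since $\varepsilon P_1\le\frac12$, the value $h(\tau,y)$ can be nonzero only if $|y|\le R_0+P_1|u|+\frac12|y|$, that is,
$$|y|\le2(R_0+P_1|u|).$$
Thus $(\tau,y)$ stays in a fixed bounded set, both for bounded $(t,x)$ and in the far zone. Differentiation under the integral gives
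$$\nabla\langle h\rangle=-\int\big(h+\varepsilon|z|\,\partial_th\big)(\tau,y)\,\frac{z}{|z|^3}\,dy.\tag{8}$$

Let $(t,x)$ be bounded. Then $|h(\tau,y)-h(t,y)|\le C\varepsilon|z|$, which gives (2). The expression in parentheses in (8) is the first-order Taylor approximation to $h(t,y)$ about the time $\tau$. It differs from $h(t,y)$ by at most $C\varepsilon^2|z|^2$, which gives (3).

In the far zone we have $|y|\le2(R_0+P_1)\le r/2$, so
$$|z|^{-1}=r^{-1}+O(r^{-2}),\qquad z/|z|=\omega+O(r^{-1}),\qquad \tau=u+\varepsilon\,\omega\cdot y+O(\varepsilon r^{-1}).$$
The first two relations give (4) and, through (8), also (5). Taylor expansion of $h(\tau,y)$ about the time $u$ gives (6) and (7). ∎

Taking $z$ as the integration variable shows that $\langle\cdot\rangle$ commutes with $\partial_t$ and $\nabla$ on $C^1$ sources. In particular,
$$E=-\nabla\langle\rho\rangle-\varepsilon^2\langle\partial_tj\rangle,\qquad B=\varepsilon\nabla\times\langle j\rangle,\qquad \partial_tU=-\langle\partial_t\mu\rangle.\tag{9}$$

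## 4. The Newtonian limit

Since $|z|^{-1}$ and $|z|^{-2}$ are locally integrable, a function $h(t,\cdot)$ supported in a fixed ball satisfies
$$|Nh(t,x)|+|\nabla Nh(t,x)|\le C\|h(t,\cdot)\|_\infty.\tag{10}$$

**Lemma 2.** *For both systems,*
$$f-f_0=O_{\rm loc}(\varepsilon^2),\qquad \partial_t(f-f_0)=O_{\rm loc}(\varepsilon).\tag{11}$$
*For (VN), moreover,*
$$\nabla U=\nabla\phi_2+O_{\rm loc}(\varepsilon^2),\qquad \partial_tU=\partial_t\phi_2+O_{\rm loc}(\varepsilon).\tag{12}$$

*Proof.* Fix $T$. For $|t|\le T$, the supports of $f(t)$ and $f_0(t)$ lie in a ball $K\subset\mathbb R^6$ independent of $c$. Let $\delta(t)=\|f(t)-f_0(t)\|_\infty$, maximized over the species.

Both Vlasov equations have the form $Sf+F\cdot\nabla_pf=bf$, with $b=0$ for (VM) and $b=4\varepsilon^2SU$ for (VN). By (2), (3), (9) and (10), the quantities $\langle\partial_tj\rangle$, $B/\varepsilon$, $\partial_tU$ and $\nabla U$ are $O_{\rm loc}(1)$. Also $\gamma=1+O_{\rm loc}(\varepsilon^2)$. Hence $b=O_{\rm loc}(\varepsilon^2)$, and (3) gives, respectively,
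$$F=\mp\nabla N\rho+O_{\rm loc}(\varepsilon^2),\qquad F=\nabla N\mu+O_{\rm loc}(\varepsilon^2).$$
In either case (10) yields $|F-F_0|\le C(\varepsilon^2+\delta(t))$ on $K$.

Subtracting the equations for $f$ and $f_0$ gives
$$(S+F\cdot\nabla_p)(f-f_0)=bf-(\hat p-p)\cdot\nabla_xf_0-(F-F_0)\cdot\nabla_pf_0 .$$
The right side vanishes outside $K$ and is bounded by $C(\varepsilon^2+\delta(t))$ on $K$. The characteristics of the left side exist for all time, because $|\hat p|<c$ and $F$ is $C^1$ with at most linear growth in $p$. Integrating along them from time $0$, we get
$$\delta(t)\le C\Big|\int_0^t(\varepsilon^2+\delta(s))\,ds\Big| .$$
Gronwall's inequality gives $\delta\le C\varepsilon^2$ for $|t|\le T$. This is the first estimate in (11).

Put $d=f-f_0$. By Taylor's formula and (H2),
$$|\partial_td(t)|\le\frac{|d(t+\varepsilon)-d(t)|}{\varepsilon}+\frac\varepsilon2\sup_{[t,t+\varepsilon]}|\partial_t^2d|=O_{\rm loc}(\varepsilon),$$
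which is the second estimate. Finally, apply (3) to $\mu$ and (2) to $\partial_t\mu$. Together with (10) and (11), this gives (12). ∎

Letting $c\to\infty$ in (11) shows that $f_0$ also satisfies (H1) and (1). Its momentum moments are therefore sources of class 2.

## 5. Proof of (A1)

Let $j_0=\int p(f_0^+-f_0^-)\,dp$. The continuity equation $\partial_t\rho_0+\nabla\cdot j_0=0$ gives $\dot{\mathcal D}=\int j_0\,dy$. By (11), $\partial_tj=\partial_tj_0+O_{\rm loc}(\varepsilon)$. So (6) gives
$$r\langle\partial_tj\rangle=\ddot{\mathcal D}(u)+O(\varepsilon+r^{-1}).$$

Put $W=-\varepsilon^2r^{-1}\,\omega\times\ddot{\mathcal D}(u)$, which is $O(\varepsilon^2r^{-1})$, and insert (5) into (9). The leading term of $\nabla\langle\rho\rangle$ is parallel to $\omega$, so
$$B=W+O(\varepsilon^3r^{-1}+\varepsilon r^{-2}),\qquad \omega\times E=W+O(\varepsilon^3r^{-1}+r^{-2}).$$
Therefore
$$\omega\cdot(B\times E)=-B\cdot(\omega\times E)=-|W|^2+O(\varepsilon^5r^{-2}+\varepsilon^2r^{-3}+\varepsilon r^{-4}).$$
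This is (A1). ∎

## 6. Proof of (B1)

**Step 1: a balance law.** Here $F=-\varepsilon^2(SU)p-\gamma\nabla U$. From $\nabla_p\gamma=-\varepsilon^2\gamma^3p$ and $(p\cdot\nabla_p)\hat p=\gamma^3p$ we get $\nabla_p\cdot F=-3\varepsilon^2SU$. The Vlasov equation thus reads
$$Sf+\nabla_p\cdot(Ff)=\varepsilon^2(SU)f.$$

For a constant vector $\xi$ with $|\xi|\le1$, let $w=\gamma^{-1}+\varepsilon\,\xi\cdot p$. Then $\nabla_pw=\varepsilon^2\hat p+\varepsilon\xi$ and $w-p\cdot\nabla_pw=\gamma$, so
$$\varepsilon^2(SU)w+F\cdot\nabla_pw=\gamma\,(\varepsilon^2\partial_tU-\varepsilon\,\xi\cdot\nabla U).$$
Multiplying the Vlasov equation by $w$ and integrating over $p$ gives
$$\partial_t\int wf\,dp+\nabla\cdot\int w\hat pf\,dp=\varepsilon^2\mu\,\partial_tU-\varepsilon\mu\,\xi\cdot\nabla U.\tag{13}$$

Fix a point $(t,x)$ in the far zone, and take the constant vector $\xi$ to be its direction $\omega$. Apply $\langle\cdot\rangle$ to (13) and evaluate at $(t,x)$. By (5), the left side becomes
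$$\Big\langle\partial_t\int w\,(1-\varepsilon\,\omega\cdot\hat p)f\,dp\Big\rangle+O(r^{-2}).$$
The weight $w$ was chosen so that
$$w\,(1-\varepsilon\,\omega\cdot\hat p)=\gamma\big(\gamma^{-2}-\varepsilon^2(\omega\cdot p)^2\big)=\gamma+\varepsilon^2\gamma|\omega\times p|^2 .$$
Put $k=\int\gamma|\omega\times p|^2f\,dp$. Since $\langle\partial_t\mu\rangle=-\partial_tU$, we obtain
$$\partial_tU=\varepsilon\langle\mu\,\omega\cdot\nabla U\rangle+\varepsilon^2\langle\partial_tk-\mu\,\partial_tU\rangle+O(r^{-2}).\tag{14}$$

**Step 2: passage to the limit.** Let $g=\rho_0\,\omega\cdot\nabla\phi_2$ and $k_0=\int|\omega\times p|^2f_0\,dp$. By Lemma 2,
$$\mu\,\omega\cdot\nabla U=g+O_{\rm loc}(\varepsilon^2),\qquad \partial_tk-\mu\,\partial_tU=(\partial_tk_0-\rho_0\partial_t\phi_2)+O_{\rm loc}(\varepsilon).$$
By (4), the two errors contribute $O(\varepsilon^3r^{-1})$ to (14). The main terms are sources of class 2 and class 1, respectively. Applying (7) to the first and (6) to the second gives
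$$r\,\partial_tU=\varepsilon\int g\,dy+\varepsilon^2\Big\{\frac d{du}\int\big((\omega\cdot y)g+k_0\big)dy-\int\rho_0\partial_t\phi_2\,dy\Big\}+O(\varepsilon^3+r^{-1}),\tag{15}$$
where the integrals are taken at time $u$.

**Step 3: the Newtonian integrals.** Since $\Delta\phi_2=4\pi\rho_0$,
$$4\pi g=\nabla\cdot\Big((\omega\cdot\nabla\phi_2)\nabla\phi_2-\tfrac12|\nabla\phi_2|^2\omega\Big).$$
The vector field on the right decays like $|y|^{-4}$. Integrating against $1$ and against $\omega\cdot y$ therefore gives
$$\int g\,dy=0,\qquad \int(\omega\cdot y)g\,dy=-\frac1{4\pi}\int(\omega\cdot\nabla\phi_2)^2dy-\mathcal E_{\rm pot}.$$
Since $\int k_0\,dy=2\mathcal E_{\rm kin}-\iint(\omega\cdot p)^2f_0\,dp\,dy$, it follows that
$$\int\big((\omega\cdot y)g+k_0\big)dy=\mathcal R-2\mathcal E_{\rm kin}-\mathcal E_{\rm pot}.$$
The symmetry of $N$ and the equation for $f_0$ give the usual energy identity
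$$\dot{\mathcal E}_{\rm pot}=\int\rho_0\partial_t\phi_2\,dy=\int\phi_2\partial_t\rho_0\,dy=\iint p\cdot\nabla\phi_2\,f_0\,dp\,dy=-\dot{\mathcal E}_{\rm kin}.\tag{16}$$
Hence the braces in (15) equal $\partial_t\mathcal R-2\dot{\mathcal E}_{\rm kin}-2\dot{\mathcal E}_{\rm pot}=\partial_t\mathcal R$. We have shown that
$$\partial_tU=\varepsilon^2r^{-1}\partial_t\mathcal R(\omega,u)+O(\varepsilon^3r^{-1}+r^{-2}).$$
By (5),
$$\omega\cdot\nabla U=-\varepsilon\,\partial_tU+O(r^{-2})=-\varepsilon^3r^{-1}\partial_t\mathcal R(\omega,u)+O(\varepsilon^4r^{-1}+r^{-2}).$$
Multiplying these two expansions, and using $\phi=\varepsilon^2U$ and $\partial_t\mathcal R=O(1)$, gives (B1). ∎

## 7. The total flux and spherical symmetry

We recall why energy is locally conserved. The retarded potential of a $C^2$ source solves $(\varepsilon^2\partial_t^2-\Delta)\langle h\rangle=4\pi h$.

* For (VM), the continuity equation gives $\partial_t\langle\rho\rangle+\nabla\cdot\langle j\rangle=0$, so the fields (9) satisfy Maxwell's equations. By Poynting's theorem the field energy has flux $\frac c{4\pi}E\times B$ and source $-j\cdot E$. The $c^2/\gamma$ moment of the Vlasov equations gives the matter energy the opposite source.
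* For (VN), multiplying the wave equation by $\partial_t\phi$ shows that the field energy has flux $-\frac{c^4}{4\pi}\partial_t\phi\nabla\phi$ and source $-\mu\,\partial_tU$. Equation (13) with $\xi=0$, multiplied by $c^2$, gives the matter energy the opposite source.

In the far zone, $R_0+P_1|t|\le R_0+P_1+r/2<r$. By (1), there is no matter on the sphere $|x|=r$. The divergence theorem gives, respectively,
$$\frac{d\mathcal E_r}{dt}=\frac c{4\pi}\int_{|x|=r}\omega\cdot(B\times E)\,d\sigma,\qquad \frac{d\mathcal E_r}{dt}=\frac{c^4}{4\pi}\int_{|x|=r}\omega\cdot(\partial_t\phi\nabla\phi)\,d\sigma .$$
So (B2) follows from (B1). Likewise (A2) follows from (A1), because the spherical mean of $|\omega\times a|^2$ is $\frac23|a|^2$.

If the data for (VN) are spherically symmetric, then so is $f_0$, by uniqueness. Thus $\mathcal R$ is independent of $\omega$ and equals its spherical mean, which is $\frac{10}3\mathcal E_{\rm kin}+\frac23\mathcal E_{\rm pot}$. By (16), $\partial_t\mathcal R=\frac83\dot{\mathcal E}_{\rm kin}$. This completes the proof of Theorems A and B. ∎
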